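\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Two-Sided Bounds for Entropic Optimal Transport via Posterior Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Liu's theorem that the value of information-constrained optimal transport to the standard Gaussian measure is comparable to a truncated rate-distortion integral.
The lower bound comes from an explicit coupling: pass the random vector through a Gaussian channel, and then subtract small multiples of posterior samples until the output is exactly Gaussian.
Neither lifting nor the majorizing measure theorem is used.
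The constants are explicit, and are at least as good as any constants allowed in the original statements.
\end{abstract}

\section{Introduction}
Entropic optimal transport asks how strongly two random vectors with given laws can be correlated when the information they share is limited.
When one of the laws is the standard Gaussian measure $\gamma$ on $\mathbb{R}^n$, Liu \cite{liu2026} recently found the answer up to universal constants.
For every $\mu$ with finite second moments and every $R\ge0$,
\begin{align}
\sup_{\substack{Y\sim\gamma,\ Z\sim\mu\\ I(Y;Z)\le R}}\E[\ip{Y}{Z}]
\asymp\int_0^\infty\sqrt{R\wedge i_\mu(\sigma)}\,d\sigma,
\label{e_main}
\end{align}
where $i_\mu$ is a rate-distortion function of $\mu$.
The upper bound and the case $R=\infty$ go back to \cite{liu2025}, where the latter is shown to imply Talagrand's majorizing measure theorem \cite{talagrand}.
The main theorem of \cite{liu2026} is the lower bound for finite $R$.
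Its proof approximates both marginals by rational laws and lifts the problem to a random subset of a type class.
It then identifies the limiting expected maximum over that subset, proves uniform concentration for the number of points in a ball, and invokes the hard half of the majorizing measure theorem.

In this paper, we prove the lower bound by writing down a coupling.
Start from a channel output $SZ+G$, where $G\sim\gamma$ and $S$ is chosen so that the output carries $R$ nats about $Z$.
Draw a sample of the input from the posterior, and subtract $h=S/N$ times this sample.
The result has exactly the law of a channel output with signal strength $S-h$.
After $N$ such steps, with samples $X_N,\dots,X_1$, we are left with the standard Gaussian vector
\begin{align}
Y=G+h\sum_{k=1}^N(Z-X_k).
\label{e_intro}
\end{align}
Data processing gives $I(Y;Z)\le R$, and \eqref{e_intro} expresses $\E[\ip{Y}{Z}]$ through the distortions $\E[\|Z-X_k\|_2^2]$.
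One elementary inequality for the Gaussian channel compares their sum with the integral in \eqref{e_main}.
The whole argument consists of Lemma~\ref{lem_channel} and Section~\ref{sec_thm1}.
It takes place in $\mathbb{R}^n$ and applies directly to a general $\mu$.
For completeness, Section~\ref{sec_thm2} also proves the upper bound in \eqref{e_main} and the regularized form of both bounds.

\emph{Related work.}
The closest argument is Zadik's Bayesian proof of the majorizing measure theorem \cite{zadik}, which Pathak and Zhivotovskiy \cite{pz} extended to non-Gaussian processes.
These papers write the width $\E[\max_{t\in T}\ip{Y}{t}]$ of a set as the integrated error of a least-squares estimator, and bound that error from below using rate-distortion theory.
Our use of the Gaussian channel, posterior samples and the information-estimation relation follows \cite{zadik}, and the step \eqref{e_layer} is a discrete, truncated variant of the comparison made there.
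However, the maximizer over $T$ has neither a prescribed law nor a prescribed information budget.
These proofs can thus replace the final step of \cite{liu2026}, but they leave the lifting in place.
Lifting is also how a prescribed law is handled in the Bernoulli setting \cite{lz}.

Our contribution is the use of \eqref{e_intro}, which replaces both the lifting and the least-squares identity.
The recursion behind it is familiar in generative modeling: it is the DDIM update \cite{ddim} with a posterior sample in place of the posterior mean, and its formal limit as $h\to0$ is the heat-flow transport of Kim and Milman \cite{km}.
Our upper bound uses the convexity of entropic potentials, as in \cite{fgp,cp}, together with a chain-rule estimate that appears for additive channels in \cite{pz}.

\section{Preliminaries}
\emph{Notation.}
Throughout, $\gamma=\mathcal{N}(0,I_n)$, and $\mu$ is a probability measure on $\mathbb{R}^n$ with finite second moments.
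We write $\Pi(P,Q)$ for the couplings of $P$ and $Q$, $a\wedge b$ for $\min\{a,b\}$, and $\|X\|_{L^2}$ for $\E^{1/2}[\|X\|_2^2]$.
Information is measured in nats, and $A-B-C$ denotes a Markov chain.
We use the chain rule, data processing, and the bound
\begin{align}
I(A;B|C)\le\E[D(P_{B|A,C}\|Q_{B|C})],
\label{e_golden}
\end{align}
valid for every kernel $Q_{B|C}$ (see \cite{pw}).
The right side of \eqref{e_golden} equals the left side plus $\E[D(P_{B|C}\|Q_{B|C})]\ge0$.

\subsection{Constrained and Regularized Transport}
For $R,\beta\in[0,\infty)$, let
\begin{align}
{\sf w}(R)&:=\sup_{P_{YZ}\in\Pi(\gamma,\mu)\colon I(Y;Z)\le R}\E[\ip{Y}{Z}],\\
{\sf f}(\beta)&:=\sup_{R\ge0}\{{\sf w}(R)-\beta R\}.
\end{align}
For $\beta>0$, ${\sf f}(\beta)$ is the supremum of $\E[\ip{Y}{Z}]-\beta I(Y;Z)$ over $\Pi(\gamma,\mu)$.
Exchanging suprema gives ${\sf f}(0)=\sup_{\beta>0}{\sf f}(\beta)$.

\subsection{Rate-Distortion Functions}
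For $\sigma,\alpha>0$, let
\begin{align}
i_\mu(\sigma)&:=\inf_{P_{Z\hat Z}\in\Pi(\mu,\mu)\colon\|Z-\hat Z\|_{L^2}\le\sigma}I(Z;\hat Z),\\
\phi(\alpha)&:=\inf_{\sigma>0}\{i_\mu(\sigma)+\sigma^2/\alpha^2\}.
\label{e_phi}
\end{align}
(In the definition of $\phi$ in \cite{liu2026}, the argument of $i_\mu$ is written as the squared distortion $\sigma^2$.)
Both functions are nonincreasing, and the independent coupling shows that $\phi(\alpha)\le2\|Z\|_{L^2}^2/\alpha^2$.
We denote the truncated integral by
\begin{align}
J(R):=\int_0^\infty\sqrt{R\wedge i_\mu(\sigma)}\,d\sigma.
\end{align}

\subsection{The Gaussian Channel}
Let $X\sim\mu$ and $G\sim\gamma$ be independent. For $s\ge0$, put
\begin{align}
{\sf I}(s)&:=I(X;sX+G),\\
\varepsilon(s)&:=\big\|X-\E[X|sX+G]\big\|_{L^2}.
\end{align}
We need only the easy inequality in the I-MMSE formula of Guo, Shamai and Verd\'u \cite{gsv}, namely \eqref{e_incr} below.
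We include their incremental-channel argument for it.

\begin{lemma}\label{lem_channel}
The function ${\sf I}$ is finite, continuous and nondecreasing, with ${\sf I}(0)=0$.
For $h>0$ and integers $k\ge0$,
\begin{align}
\sqrt{2{\sf I}(kh)}\le h\sum_{j=0}^{k-1}\varepsilon(jh).
\label{e_channel}
\end{align}
\end{lemma}

\begin{proof}
Let $0\le s<t$ and $a=\sqrt{t^2-s^2}$.
Put $V=sX+G$ and $V'=aX+G'$, with $G'\sim\gamma$ independent of $(X,G)$.
A rotation takes $(V,V')$ to $(tX+G_1,G_2)$, where $G_1,G_2\sim\gamma$ and $X$ are independent.
Observing $(V,V')$ is therefore equivalent to observing the channel at strength $t$.
Hence $\varepsilon(t)\le\varepsilon(s)$ and ${\sf I}(t)={\sf I}(s)+I(X;V'|V)$.
Applying \eqref{e_golden} with the kernel $\mathcal{N}(a\E[X|V],I_n)$ gives
\begin{align}
{\sf I}(s)\le{\sf I}(t)\le{\sf I}(s)+\tfrac12(t^2-s^2)\varepsilon(s)^2.
\label{e_incr}
\end{align}
Since ${\sf I}(0)=0$, this proves the first claim, and summing gives
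\begin{align*}
2{\sf I}(kh)\le h^2\sum_{j=0}^{k-1}(2j+1)\varepsilon(jh)^2
\le\Big(h\sum_{j=0}^{k-1}\varepsilon(jh)\Big)^2.
\end{align*}
For the last step, expand the square and note that $\varepsilon$ is nonincreasing and that $2j+1$ pairs of indices have maximum $j$.
\end{proof}

\section{Main Results}
\begin{theorem}\label{thm1}
For every $\mu$ with finite second moments and every $R\ge0$,
\begin{align}
{\sf w}(R)\ge\frac1{\sqrt2}\int_0^\infty\sqrt{R\wedge i_\mu(\sigma)}\,d\sigma.
\label{e_thm1}
\end{align}
\end{theorem}

This contains \cite[Theorem~1]{liu2026}, including its constant.
There $1/\sqrt2$ is replaced by any $c$ such that $\E[\max_{t\in T}\ip{G}{t}]\ge c\,\delta_2(T)$ for all finite Euclidean sets $T$, where
\begin{align*}
\delta_2(T):=\sup_\nu\min_{t\in T}\int_0^\infty\sqrt{\ln\frac1{\nu(B(t,\lambda))}}\,d\lambda
\end{align*}
and $\nu$ ranges over probability measures on $T$.
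Taking $\nu$ uniform on $T=\{0,1\}$ shows that every such $c$ satisfies $c\le(2\pi\ln2)^{-1/2}<1/\sqrt2$.

\begin{theorem}\label{thm2}
For every $\mu$ with finite second moments and every $\beta\ge0$,
\begin{align}
\int_\beta^\infty\phi(4\sqrt2\,\alpha)\,d\alpha
\le{\sf f}(\beta)\le
\int_\beta^\infty\phi(\sqrt2\,\alpha)\,d\alpha.
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
For every $R\ge0$,
\begin{align}
J(R)/\sqrt2\le{\sf w}(R)\le2\sqrt2\,J(R).
\end{align}
\end{corollary}

After a change of variables, the two integrands in \cite[Theorem~2]{liu2026} are $\phi(4\alpha/c)$ and $\phi(\alpha/K)$, and the upper bound quoted there is ${\sf w}(R)\le2KJ(R)$.
Here $K$ is any valid constant in Dudley's entropy bound.
The set $\{0,e_1,\dots,e_n\}$ has Gaussian width $(1+o(1))\sqrt{2\ln n}$ and entropy integral at most $\sqrt{\ln(n+1)}$, so $K\ge\sqrt2$.
These statements therefore follow from ours as well.

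As an example, take $\mu=\gamma$ and $n=1$.
Then ${\sf w}(R)=\sqrt{1-e^{-2R}}$, and $i_\mu(\sigma)>0$ exactly when $\sigma<\sqrt2$.
Both ${\sf w}(R)$ and $J(R)$ are asymptotic to $\sqrt{2R}$ as $R\downarrow0$, so the constant in \eqref{e_thm1} cannot be raised above $1$.

\section{Proof of Main Results}
\subsection{Proof of Theorem~\ref{thm1}}\label{sec_thm1}
Fix $S>0$ and an integer $N\ge1$, and let $h=S/N$.
Write $\pi_s(\cdot|y)$ for the conditional law of $X$ given $sX+G=y$.
Take $Z\sim\mu$ independent of $G$, and set $Y_N:=SZ+G$.
For $k=N,\dots,1$, using fresh randomness at each step, let
\begin{align}
X_k\sim\pi_{kh}(\cdot|Y_k),\qquad Y_{k-1}:=Y_k-hX_k.
\label{e_rec}
\end{align}
Finally, draw $X_0\sim\mu$ independently of everything else.
Put $d_k:=\|Z-X_k\|_{L^2}$.

\begin{lemma}\label{lem_coupling}
We have $Y_0\sim\gamma$, $I(Y_0;Z)\le{\sf I}(S)$, and
\begin{align}
\E[\ip{Y_0}{Z}]=\frac h2\sum_{k=1}^Nd_k^2.
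\label{e_value}
\end{align}
Moreover, for $0\le k\le N$,
\begin{align}
X_k\sim\mu,\quad I(Z;X_k)\le{\sf I}(kh),\quad\varepsilon(kh)\le d_k.
\label{e_self}
\end{align}
\end{lemma}

\begin{proof}
If $Y_k$ has the law of $khX+G$, then the choice of $X_k$ gives
\begin{align}
(X_k,Y_k)\stackrel{d}{=}(X,khX+G),
\label{e_law}
\end{align}
and so $Y_k-hX_k$ has the law of $(k-1)hX+G$.
By downward induction, \eqref{e_law} holds for all $k$.
In particular, $X_k\sim\mu$ and $Y_0\sim\gamma$.

By construction, $Z-Y_N-Y_0$ and $Z-Y_k-X_k$ are Markov chains, so both information bounds follow from data processing.
The second chain also shows that $\E[X_k|Y_k]$ is the best mean-square estimate of $X_k$ based on $(Y_k,Z)$.
Its error is $\varepsilon(kh)$ by \eqref{e_law}, whereas the estimate $Z$ has error $d_k$.

Finally, summing \eqref{e_rec} gives $Y_0=G+h\sum_{k=1}^N(Z-X_k)$.
We have $\E[\ip{G}{Z}]=0$, and $\E[\ip{Z-X_k}{Z}]=d_k^2/2$ because $Z$ and $X_k$ have the same law.
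This proves \eqref{e_value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The case $R=0$ is trivial.
Suppose first that $R={\sf I}(S)$ for some $S>0$, and use the construction above.
Given $\sigma>0$, let $k$ be the smallest index with $d_k\le\sigma$, or $k=N$ if there is none.
In the first case $i_\mu(\sigma)\le{\sf I}(kh)$ by \eqref{e_self}, and in the second case $R={\sf I}(kh)$.
In both cases $d_j>\sigma$ for all $j<k$, so \eqref{e_channel} and \eqref{e_self} give
\begin{align}
\sqrt{2(R\wedge i_\mu(\sigma))}
\le h\sum_{j=0}^{k-1}d_j
\le h\sum_{j=0}^Nd_j\,1\{\sigma<d_j\}.
\label{e_layer}
\end{align}
Integrating over $\sigma$ and using Lemma~\ref{lem_coupling}, we obtain
\begin{align}
\sqrt2\,J(R)\le h\sum_{j=0}^Nd_j^2\le2{\sf w}(R)+hd_0^2.
\end{align}
Since $d_0\le2\|Z\|_{L^2}$, letting $N\to\infty$ proves \eqref{e_thm1}.

By the continuity of ${\sf I}$, the only remaining case is that ${\sf I}(S)<R$ for all $S$.
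Then ${\sf w}(R)\ge J({\sf I}(S))/\sqrt2$ for all $S>0$, by what we just proved.
By \eqref{e_law}, $S(Z-X_N)=(Y_N-SX_N)-G$ is a difference of two standard Gaussian vectors, so $d_N\le2\sqrt n/S$.
Thus \eqref{e_self} gives $i_\mu(\sigma)\le{\sf I}(S)$ once $S\ge2\sqrt n/\sigma$.
By monotone convergence, $J({\sf I}(S))\to J(R)$ as $S\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2} and Corollary~\ref{cor}}\label{sec_thm2}
The lower bound in Theorem~\ref{thm2} follows from Theorem~\ref{thm1} by the Legendre transform calculation of \cite{liu2026}.
For the upper bounds, we estimate the information in the optimal coupling.

\begin{lemma}\label{lem_info}
For $\beta>0$, the supremum ${\sf f}(\beta)$ is attained by a coupling with $I(Y;Z)\le\phi(\sqrt2\,\beta)$.
\end{lemma}

\begin{proof}
Take the optimal coupling and the functions $u,v$ from Lemma~\ref{lem_potentials}.
Since $Y\sim\gamma$, for almost every $y$ we have
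\begin{align*}
u(y)=\ln\int e^{\ip{y}{z}/\beta-v(z)}\mu(dz).
\end{align*}
The right side is convex and almost everywhere finite, hence everywhere finite.
We may thus take $u$ to be convex.
For $\theta\in\mathbb{R}^n$, define the probability measure
\begin{align*}
P_\theta(dy):=e^{\ip{y}{\theta}-u(y)-\Lambda(\theta)}\gamma(dy),
\end{align*}
so that $P_{Y|Z=z}=P_{z/\beta}$.
The normalizer $\Lambda$ is finite, and hence smooth, because $u$ has an affine minorant.
Completing the square gives
\begin{align*}
\Lambda(\theta)-\tfrac12\|\theta\|_2^2=\ln\int e^{-u(\theta+y)}\gamma(dy).
\end{align*}
This is concave in $\theta$, by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{prekopa}.
Therefore
\begin{align*}
D(P_\theta\|P_{\theta'})
&=\Lambda(\theta')-\Lambda(\theta)-\ip{\nabla\Lambda(\theta)}{\theta'-\theta}\\
&\le\tfrac12\|\theta-\theta'\|_2^2.
\end{align*}
Given any $P_{Z\hat Z}\in\Pi(\mu,\mu)$, form the Markov chain $Y-Z-\hat Z$.
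The chain rule and \eqref{e_golden} with the kernel $P_{\hat Z/\beta}$ yield
\begin{align*}
I(Y;Z)&\le I(Z;\hat Z)+I(Z;Y|\hat Z)\\
&\le I(Z;\hat Z)+\|Z-\hat Z\|_{L^2}^2/(2\beta^2).
\end{align*}
The infimum of the right side is $\phi(\sqrt2\,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By monotone convergence we may assume $\beta>0$.
If a nonnegative function $\psi$ is at least $R$ on $(0,\beta)$ and at most $R$ on $(\beta,\infty)$, then
\begin{align}
\int_0^\infty R\wedge\psi(\alpha)\,d\alpha=\beta R+\int_\beta^\infty\psi(\alpha)\,d\alpha.
\label{e_legendre}
\end{align}
Take $\psi(\alpha)=\phi(4\sqrt2\,\alpha)$ and $R=\psi(\beta)$.
By Lemma~\ref{lem_calc} and Theorem~\ref{thm1}, the left side of \eqref{e_legendre} is at most $J(R)/\sqrt2\le{\sf w}(R)$.
Subtracting $\beta R$ proves the lower bound.

For the upper bound, use the coupling of Lemma~\ref{lem_info} as a candidate for ${\sf f}(\beta+h)$, where $h>0$. This gives
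\begin{align}
{\sf f}(\beta)-{\sf f}(\beta+h)\le h\,\phi(\sqrt2\,\beta).
\label{e_step}
\end{align}
By the Gibbs variational inequality,
\begin{align*}
\E[\ip{Y}{z}|Z=z]\le\beta D(P_{Y|Z=z}\|\gamma)+\|z\|_2^2/(2\beta),
\end{align*}
so $0\le{\sf f}(\beta)\le\|Z\|_{L^2}^2/(2\beta)$, and ${\sf f}$ vanishes at infinity.
Summing \eqref{e_step} over $\beta,\beta+h,\beta+2h,\dots$ and using the monotonicity of $\phi$, we get
\begin{align*}
{\sf f}(\beta)\le h\,\phi(\sqrt2\,\beta)+\int_\beta^\infty\phi(\sqrt2\,\alpha)\,d\alpha.
\end{align*}
Now let $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Only the upper bound for $R>0$ remains.
Take $\psi(\alpha)=\phi(\sqrt2\,\alpha)$ and $\beta=\inf\{\alpha>0\colon\psi(\alpha)\le R\}$, which is finite.
Theorem~\ref{thm2}, \eqref{e_legendre} and Lemma~\ref{lem_calc} give
\begin{align*}
{\sf w}(R)&\le\beta R+{\sf f}(\beta)\\
&\le\int_0^\infty R\wedge\psi(\alpha)\,d\alpha\le2\sqrt2\,J(R).\qedhere
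\end{align*}
\end{proof}

\section{Auxiliary Lemmas}
Neither of the following lemmas is used for Theorem~\ref{thm1}.
The first is the standard structure theorem for entropic optimal transport, applied to the integrable cost $\|y-z\|_2^2/(2\beta)$; see \cite{rt} and \cite[Theorem~4.2]{nutz}.

\begin{lemma}\label{lem_potentials}
For $\beta>0$, the supremum of $\E[\ip{Y}{Z}]-\beta I(Y;Z)$ over $\Pi(\gamma,\mu)$ is attained.
The maximizer has density $\exp(\ip{y}{z}/\beta-u(y)-v(z))$ with respect to $\gamma\times\mu$, for some measurable $u,v\colon\mathbb{R}^n\to\mathbb{R}$.
\end{lemma}

The second is one half of a calculus lemma of Liu \cite[Lemma~7]{liu2025}, which we prove for completeness.

\begin{lemma}\label{lem_calc}
For every $R\ge0$, $\int_0^\infty R\wedge\phi(\alpha)\,d\alpha\le4J(R)$.
\end{lemma}

\begin{proof}
The function $g(\sigma):=\sqrt{R\wedge i_\mu(\sigma)}$ is bounded and nonincreasing.
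Hence, for fixed $\alpha$, the set $\{\sigma>0\colon\sigma\le\alpha g(\sigma)\}$ is an interval with endpoints $0$ and some $x\in[0,\infty)$.
For $\sigma>x$ we have $R\wedge\phi(\alpha)\le g(\sigma)^2+\sigma^2/\alpha^2\le2\sigma^2/\alpha^2$.
Letting $\sigma\downarrow x$ gives
\begin{align*}
R\wedge\phi(\alpha)\le\frac{2x^2}{\alpha^2}
=4\int_0^\infty\frac{\sigma}{\alpha^2}\,1\{\sigma\le\alpha g(\sigma)\}\,d\sigma.
\end{align*}
The integral of the last integrand over $\alpha\in(0,\infty)$ equals $g(\sigma)$, so Tonelli's theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{liu2026}
J.~Liu, ``Two-sided bounds for entropic optimal transport via a rate-distortion integral,'' arXiv:2604.14061, 2026.

\bibitem{liu2025}
J.~Liu, ``Simple and sharp generalization bounds via lifting,'' arXiv:2508.18682, 2025.

\bibitem{talagrand}
M.~Talagrand, ``Regularity of Gaussian processes,'' \emph{Acta Math.}, vol.~159, pp.~99--149, 1987.

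\bibitem{zadik}
I.~Zadik, ``A Bayesian proof and interpretation of Talagrand's majorizing measure theorem,'' arXiv:2605.30321, 2026.

\bibitem{pz}
R.~Pathak and N.~Zhivotovskiy, ``A remark on the majorizing measures theorem for general processes,'' arXiv:2606.03973, 2026.

\bibitem{lz}
J.~Liu and I.~Zadik, ``A Bayesian proof of the Bernoulli theorem,'' arXiv:2608.11031, 2026.

\bibitem{ddim}
J.~Song, C.~Meng, and S.~Ermon, ``Denoising diffusion implicit models,'' in \emph{Proc. Int. Conf. Learning Representations}, 2021.

\bibitem{km}
Y.-H. Kim and E.~Milman, ``A generalization of Caffarelli's contraction theorem via (reverse) heat flow,'' \emph{Math. Ann.}, vol.~354, pp.~827--862, 2012.

\bibitem{fgp}
M.~Fathi, N.~Gozlan, and M.~Prod'homme, ``A proof of the Caffarelli contraction theorem via entropic regularization,'' \emph{Calc. Var. Partial Differential Equations}, vol.~59, art.~96, 2020.

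\bibitem{cp}
S.~Chewi and A.-A. Pooladian, ``An entropic generalization of Caffarelli's contraction theorem via covariance inequalities,'' \emph{C. R. Math.}, vol.~361, pp.~1471--1482, 2023.

\bibitem{pw}
Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

\bibitem{gsv}
D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, pp.~1261--1282, 2005.

\bibitem{prekopa}
A.~Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol.~34, pp.~335--343, 1973.

\bibitem{rt}
L.~R\"uschendorf and W.~Thomsen, ``Note on the Schr\"odinger equation and $I$-projections,'' \emph{Statist. Probab. Lett.}, vol.~17, pp.~369--375, 1993.

\bibitem{nutz}
M.~Nutz, \emph{Introduction to Entropic Optimal Transport}, lecture notes, Columbia University, 2022.

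\end{thebibliography}
\end{document}
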